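\documentclass[11pt,oneside]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}
\usepackage{fullpage}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\nil}{\varnothing}
\newcommand{\bd}{\partial}
\newcommand{\defn}[1]{\emph{#1}}
\newcommand{\nbhd}{\operatorname{Nb}}

\begin{document}

\title{Brunnian Theta Curves Are Determined by Their Complements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that two Brunnian $\theta$-curves in $S^3$ with homeomorphic complements are related by a homeomorphism of $S^3$, as conjectured by Chan Palomo and Taylor. In fact, every homeomorphism between their exteriors extends. The reason is that the three edge meridians are the only curves along which a 2-handle can be attached to the exterior to give a solid torus. No hyperbolicity assumption is needed. The main step is a version, for arcs, of Gabai's theorem on knots in solid tori with solid torus surgeries. Its proof uses Scharlemann's combinatorial sutured manifold theory, with sutures chosen only after the first cut has been made.
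\end{abstract}

\maketitle

\section{Introduction}

Knots in $S^3$ are determined by their complements \cite{GL}. Links are not, although Mangum and Stanford \cite{MS} showed that homologically trivial Brunnian links can be told apart by their complements. For spatial graphs there are two obstacles. Sliding one edge over another changes a graph without changing its regular neighborhood, and inequivalent handlebody knots can have the same exterior \cite{Motto, LL}, even a hyperbolic one \cite{BPW}.

A $\theta$-curve is \defn{Brunnian} if it is nontrivial but its three constituent knots are unknots. Chan Palomo and Taylor \cite{CT} removed the first obstacle for these graphs, by showing that a handlebody knot has at most one Brunnian $\theta$-curve as a spine. They conjectured that Brunnian $\theta$-curves are determined by their complements. The conjecture is also stated in the survey \cite{Tsurvey}.

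\subsection{Complements of Brunnian $\theta$-curves}
We prove the conjecture. Write $X(\Gamma)$ for the exterior of $\Gamma$.

\begin{theorem}\label{main}
Suppose that $\Gamma_1,\Gamma_2\subset S^3$ are Brunnian $\theta$-curves. Every homeomorphism $X(\Gamma_1)\to X(\Gamma_2)$ extends to a homeomorphism of $S^3$ taking $\Gamma_1$ to $\Gamma_2$. In particular, if $S^3\setminus\Gamma_1$ and $S^3\setminus \Gamma_2$ are homeomorphic, then so are the pairs $(S^3,\Gamma_1)$ and $(S^3,\Gamma_2)$.
\end{theorem}

Let $N[a]$ denote the result of attaching a 2-handle to a 3-manifold $N$ along a curve $a\subset\bd N$. We call $a$ an \defn{unknotting curve} if $N[a]$ is a solid torus. The meridians of the edges of a Brunnian $\theta$-curve are unknotting curves for its exterior. Theorem \ref{main} follows from the converse.

\begin{theorem}\label{three}
Suppose that $\Gamma$ is a Brunnian $\theta$-curve. Up to isotopy, the only unknotting curves on $\bd X(\Gamma)$ are the meridians of the three edges.
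\end{theorem}

Together with the main theorem of \cite{CT}, this shows that in the hyperbolic case the group is a complete invariant, up to mirror image.

\begin{corollary}\label{groups}
Suppose that $\Gamma_1$ and $\Gamma_2$ are Brunnian $\theta$-curves and that $X(\Gamma_1)$ is atoroidal. If $\pi_1X(\Gamma_1)\cong\pi_1X(\Gamma_2)$, then a homeomorphism of $S^3$ takes $\Gamma_1$ to $\Gamma_2$.
\end{corollary}

\begin{proof}
Both exteriors are irreducible and $\bd$-irreducible \cite{OT}, and $X(\Gamma_1)$ is anannular \cite[Theorem 1.1]{CT}. The isomorphism is induced by a homotopy equivalence. Since the characteristic submanifold of $X(\Gamma_1)$ is empty, this is homotopic to a homeomorphism \cite{Johannson}. Apply Theorem \ref{main}.
\end{proof}

We can also weaken the hypothesis on one of the two graphs.

\begin{corollary}\label{two}
Suppose that $\Gamma_1$ is a Brunnian $\theta$-curve and that $\Gamma_2\subset S^3$ is a $\theta$-curve with at least two unknotted constituent knots. Every homeomorphism $X(\Gamma_1)\to X(\Gamma_2)$ extends to $S^3$.
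\end{corollary}

\begin{proof}
Two meridians of $\Gamma_2$ are unknotting curves. By Theorem \ref{three}, they correspond to two meridians of $\Gamma_1$. Each pair bounds a complete system of discs for its handlebody.
\end{proof}

\subsection{Comparing unknotting curves}
Gabai \cite{Gsolid} proved that if a knot in a solid torus does not lie in a ball and has a nontrivial solid torus surgery, then it is a 0- or 1-bridge braid. We deduce Theorem \ref{three} from the following analogue for arcs. The closure of an arc is defined in Section \ref{sec def}.

\begin{theorem}\label{compare}
Let $N$ be a compact, orientable, irreducible, $\bd$-irreducible 3-manifold whose boundary is a connected surface of genus 2. Suppose that $a$ and $b$ are unknotting curves which intersect minimally and are not disjoint. Then all points of $a\cap b$ have the same sign, and one of the following occurs:
\begin{enumerate}
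\item For some arc $\epsilon$ of $a\setminus b$, the closure along $\epsilon$ of the cocore of the 2-handle in $N[b]$ is a 0- or 1-bridge braid.
\item There is a nonseparating curve $\lambda\subset\bd N$, disjoint from $a\cup b$ and null-homologous in $N$, such that $N[\lambda]$ is reducible.
\end{enumerate}
\end{theorem}

\begin{remark}
There is no bound on $|a\cap b|$. Drill from $T^2\times I$ an arc joining the two boundary tori, chosen so that its exterior is $\bd$-irreducible \cite{Myers}. Every slope on either torus then gives an unknotting curve.
\end{remark}

Pairs of degenerating handle additions were studied by Scharlemann and Wu \cite{SW}. The closest earlier results are Taylor's. His work shows that $a$ and $b$ in Theorem \ref{compare} cannot be meridians of a single handlebody in $S^3$ with exterior $N$ \cite[Corollary 6.2]{T2}. This is what \cite{CT} uses to compare spines. For simple $N$, he also proved the statement about signs \cite[Corollary 5.2]{T2}. Both results come from a sutured manifold inequality \cite{T1}. If the nonseparating curves $b,\lambda,\tau$ cut $\bd N$ into two pairs of pants and $Q\subset N$ is an essential surface, it reads
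\[
-2\chi(Q)\ \geq\ |\bd Q\cap b|-|\bd Q\cap\lambda|-|\bd Q\cap\tau|.
\]
It gives no information when $\bd Q$ always crosses $b$ in the same direction. Our main new ingredient, Proposition \ref{inequality}, shows that for suitable $\lambda$ and $\tau$ one sign can be reversed:
\begin{equation}\label{intro ineq}
-2\chi(Q)\ \geq\ |\bd Q\cap b|+|\bd Q\cap\lambda|-|\bd Q\cap\tau|.
\end{equation}

\subsection{Questions}
Our counting arguments are special to genus 2.

\begin{question}
Are Brunnian $\theta_n$-curves determined by their complements when $n\geq 4$?
\end{question}

\begin{question}
Can Conclusion (2) of Theorem \ref{compare} occur when $a\cup b$ does not lie in a once-punctured torus?
\end{question}

\section{Definitions and Conventions}\label{sec def}

We work in the PL category. Manifolds are compact and orientable, a \defn{curve} is a simple closed curve, and $\nbhd(\cdot)$ denotes a regular neighborhood. A properly embedded surface is \defn{essential} if it is incompressible and $\bd$-incompressible and its boundary curves are essential. A $\theta$-curve has two vertices joined by edges $e_1,e_2,e_3$, and its constituent knots are $K_{ij}=e_i\cup e_j$. It is \defn{trivial} if it lies in a 2-sphere.

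Throughout, $N$ is as in Theorem \ref{compare} and $F=\bd N$. Unless we say otherwise, essential curves on $F$ intersect pairwise minimally. This can be arranged by using geodesics and their parallel copies. Two oriented 1-manifolds in $F$ \defn{meet coherently} if all their intersection points have the same sign. A \defn{$\theta$-system} is a triple of disjoint, pairwise nonparallel, nonseparating curves on $F$. It cuts $F$ into two pairs of pants, each adjacent to all three curves.

A curve disjoint from an essential curve $x\subset F$ is essential in $\bd N[x]$ exactly when it is nonseparating in $F$ and not parallel to $x$. If $c$ is an essential separating curve and $z$ is a nonseparating curve disjoint from it, then $N[z]$ is homeomorphic to the Dehn filling of $N[c]$ along $z$.

Given an unknotting curve $b$, we write $W=N[b]$. We let $A\subset F$ be the attaching annulus of the 2-handle and $\beta\subset W$ its cocore. We regard $W$ as a subset of $S^3$. Thus $N\subset S^3$, and $H_1(N)$ is torsion-free. Since $H_1(N)$ has rank at least two and $H_1(W)=\Z$, the curve $b$ has infinite order in $H_1(N)$.

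Suppose that $\epsilon\subset F$ is an arc running from one side of $b$ to the other, with interior disjoint from $b$. Then $\nbhd(b\cup\epsilon)$ is a once-punctured torus; call its boundary $c_\epsilon$. The manifold $N[c_\epsilon]$ is the exterior in $W$ of a knot $K_\epsilon$ with meridian $b$. We call $K_\epsilon$ the \defn{closure of $\beta$ along $\epsilon$}. It is isotopic in $W$ to any curve in $\nbhd(b\cup\epsilon)$ that crosses $b$ once.

A knot in a solid torus is a \defn{0- or 1-bridge braid} if it is isotopic to the union of an arc in the boundary, transverse to the meridian discs of some product structure, and an arc in one of those discs. Let $m\geq 1$ be its winding number. If $m=1$, the knot is a core. Otherwise, for any choice of longitude, it is the closure of a braid
\begin{equation}\label{normal form}
(\sigma_r\cdots\sigma_1)(\sigma_{m-1}\cdots\sigma_1)^t,\qquad 0\leq r\leq m-2,\quad t\in\Z.
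\end{equation}
See \cite{Gbraids}.

\section{Outline}

Let $a$ and $b$ be unknotting curves. In Section \ref{sec basic} we take a planar surface $Q\subset N$ coming from a meridian disc of $N[a]$. A count shows that $Q$ violates \eqref{intro ineq} as soon as one arc of $\bd Q\setminus(b\cup\lambda)$ misses $\tau$. Section \ref{sec SMT} collects the sutured manifold theory. The arguments in these two sections are adapted from work of Gabai, Scharlemann, Lackenby and Taylor. We include proofs in the form we need.

Section \ref{sec span} contains the new idea. We cut $N$ along a surface $S$ of maximal Euler characteristic among those bounded by a meridian $\lambda$ of $W$ and copies of $b$. For reasons of parity, \emph{every} curve $\tau$ completing $b\cup\lambda$ to a $\theta$-system makes the result a taut sutured manifold. We may therefore choose $\tau$ to miss a given arc of $a$. This forces $a$ to be disjoint from $\lambda$, unless some surface of this kind is planar. In the planar case, the same method makes $a$ meet $\bd S$ coherently.

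In Section \ref{sec compare} we apply this to both $a$ and $b$ and prove Theorem \ref{compare}. In Section \ref{sec unique} we show that a fourth unknotting curve would allow a Brunnian $\theta$-curve to be unzipped along an edge into an unlink or a $(2,2m)$-torus link. Double branched covers rule this out.

\section{Basic Properties}\label{sec basic}

\begin{definition}
Let $x\subset F$ be an essential curve. An \defn{$x$-disc} is a connected, properly embedded planar surface $Q\subset N$, disjoint from $x$, with exactly one boundary curve that is essential in $\bd N[x]$. That curve is \defn{outer} and the others are \defn{inner}.
\end{definition}

The inner curves can be capped off outside $N$ to give a disc $\widehat Q\subset N[x]$. As in \cite[Section 3]{T2}, it is important to allow separating inner curves.

\begin{lemma}\label{Q exists}
Suppose that $a$ is an unknotting curve. There is an essential curve $x$, either equal to $a$ or separating and disjoint from $a$, and an essential $x$-disc $Q$ with an inner curve parallel to $x$.
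\end{lemma}

\begin{proof}
Suppose that $Q$ has the fewest boundary curves among all $x$-discs, for some $x$. Its boundary curves are essential, since otherwise we could cap off an innermost one. It is incompressible, since otherwise we could compress and keep the component with the outer curve. It has an inner curve, since $F$ is incompressible.

We claim that if some inner curve is parallel to $x$, then $Q$ is $\bd$-incompressible. Suppose that a $\bd$-compressing disc meets $F$ in the arc $\delta$. The two ends of $\delta$ lie on the same side of $Q$, so some parallel copy of that inner curve misses $\bd Q\cup\delta$. Take this copy to be $x$, and let $Q'$ be the result of the $\bd$-compression. As $\bd Q'$ and $\bd Q$ are homologous in $\bd N[x]$, an odd number of curves of $\bd Q'$ are essential there.

If $\delta$ joins different curves, then $Q'$ is an $x$-disc with fewer boundary curves. Otherwise $Q'$ has two components. Neither is a disc, so each has fewer boundary curves than $Q$. Each has at most two curves that are essential in $\bd N[x]$, so one of them is an $x$-disc. Both possibilities contradict the choice of $Q$.

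Now a meridian disc of $N[a]$ gives an $a$-disc. Take one with the fewest boundary curves. If some inner curve is parallel to $a$, let $x=a$. If not, the inner curves are all parallel to one separating curve $x$. The surface is then an $x$-disc, and we replace it by an $x$-disc with the fewest boundary curves. All of its inner curves are parallel to $x$.
\end{proof}

Until the end of Section \ref{sec span}, we fix unknotting curves $a$ and $b$, and we fix $x$ and $Q$ as in Lemma \ref{Q exists}. We assume that $x$ meets $b$, and put
\[
\mu=|\bd Q\cap b|\geq 1 .
\]
Each inner curve of $Q$ is parallel to $x$ or is separating. The group $H_1(N[x])$ is $\Z$ or $H_1(N)$, so it is torsion-free.

\begin{lemma}\label{no half disc}
Suppose that $z\subset F$ is an essential curve meeting $\bd Q$ minimally. No disc in $N$ with interior disjoint from $Q$ is bounded by a properly embedded arc of $Q$ together with an arc of $z$.
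\end{lemma}

\begin{proof}
The arc of $Q$ would be inessential in $Q$. The arc of $z$ would then be homotopic into $\bd Q$, relative to its ends, in $N$ and hence in $F$. This contradicts minimality.
\end{proof}

\begin{lemma}\label{count}
Let $(u,v,t)$ be a $\theta$-system and let $\Pi$ be either of its pairs of pants. For a union $z$ of disjoint essential curves, put $f(z)=|z\cap u|+|z\cap v|-|z\cap t|$.
\begin{enumerate}
\item Suppose that $n_0$ arcs of $z\cap\Pi$ have no end on $t$ and that $n_2$ have both ends on $t$. Then $f(z)=2(n_0-n_2)$, and at least one of $n_0,n_2$ is zero.
\item If $f(x)>0$, then $f(\bd Q)>-2\chi(Q)$. If $f(x)<0$, then $-f(\bd Q)>-2\chi(Q)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The formula in (1) is a count of endpoints. An essential arc with both ends on $t$ separates $u$ from $v$ in $\Pi$, and so meets every essential arc with no end on $t$. This proves (1).

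Applying (1) to $\bd Q$, we see that $f$ does not take values of opposite sign on two components of $\bd Q$. Suppose that $z$ is a curve with $f(z)=0$. Then every arc of $z$, in both pairs of pants, has exactly one end on $t$. Either $z$ is parallel to one of $u,v,t$, or it meets $t$ coherently in a nonempty set. In both cases $z$ is nonseparating.

Thus, if $f(x)\neq 0$, then $|f|\geq 2$ on every inner curve of $Q$. If there are $n$ inner curves, then $f(\bd Q)$ has the sign of $f(x)$ and $|f(\bd Q)|\geq 2n>2n-2=-2\chi(Q)$.
\end{proof}

\begin{definition}
A \defn{lasso} is a knot in the interior of $N$ that bounds a disc $D\subset W$ meeting $\beta$ at least once and always with the same sign. We take $D$ to meet the 2-handle in discs parallel to its core.
\end{definition}

A knot isotopic in $N$ to a lasso is a lasso. In the terminology of \cite{S2, T3}, the next lemma says that $Q$ has no Gabai disc. The proof is the Scharlemann cycle argument of \cite[Section 2.6]{CGLS}.

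\begin{lemma}\label{lasso}
Every lasso transverse to $Q$ meets $Q$ at least $\mu$ times.
\end{lemma}

\begin{proof}
Let $D$ be as in the definition and transverse to $Q$. Call the discs in which $D$ meets the 2-handle \defn{vertices}. Label the $\mu$ spanning arcs of $\bd Q\cap A$ by $\Z/\mu$ in cyclic order. Each label appears once on each vertex, and the labels run in the same direction around all vertices.

Call an arc of $D\cap Q$ an \defn{edge} if both its ends are on vertices. The two ends of an edge are points of $\bd(D\cap N)\cap\bd Q$ of opposite sign, so they have different labels. An \defn{$i$-cycle} is an embedded cycle of edges which can be oriented so that each edge starts at label $i$.

Suppose that $|\bd D\cap Q|<\mu$. Then for some $i$, every arc leaving a vertex at label $i$ is an edge. In particular, $\mu\geq 2$. Following these edges, we find an $i$-cycle. Among all such cycles, for all labels, choose one that bounds an innermost disc $E\subset D$, and suppose that it is an $i$-cycle. The boundary of $E$ alternates between edges and \defn{corners}, which are arcs in the boundaries of vertices.

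Let $j$ be the label next to $i$ on the side of $E$. Every arc that leaves a vertex of the cycle, or a vertex inside $E$, at label $j$ is an edge lying in $E$. Following these edges gives a $j$-cycle. By the choice of $E$, it is the original cycle reversed. Thus no edge enters the interior of $E$ from the cycle. There are no vertices inside $E$, as they would carry a cycle of their own. Since $Q$ is incompressible, we may modify $E$ so that its interior misses $Q$.

All the corners of $E$ lie in one rectangle $H$ of $A\setminus\bd Q$, and $\bd E$ crosses $H$ always in the same direction, say $r$ times. By Lemma \ref{no half disc}, $r\geq 2$. A regular neighborhood of $\widehat Q\cup H\cup E$ in $N[x]$ is then a punctured lens space with first homology $\Z/r$. This is impossible, since $H_1(N[x])$ is torsion-free.
\end{proof}

\section{Sutured Manifold Theory}\label{sec SMT}

We use the theory of Gabai \cite{G1,G3} in the form developed by Scharlemann \cite{S1,S2}. For us, a sutured manifold $(Y,\gamma)$ is a 3-manifold with curves $\gamma\subset\bd Y$ dividing $\bd Y$ into $R_-(\gamma)$ and $R_+(\gamma)$. We write $R(\gamma)=\bd Y\setminus\gamma$. It is \defn{taut} if $Y$ is irreducible and each of $R_\pm(\gamma)$ is incompressible and minimizes Thurston norm among homologous surfaces with the same boundary.

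To \defn{decompose} along an oriented surface $G$, we cut along $G$ and add its two copies $G_\pm$ to $R_\pm$. Here $G_+$ is the copy whose normal points outward. We keep $\bd G$ transverse to $\gamma$, pushing any components that run along sutures into $R_+(\gamma)$.

Orient $\beta$. A sutured manifold $(M,\gamma)$ with $M\subset W$ is \defn{adapted} if it meets the 2-handle in tubes around subarcs of $\beta$, each running from $R_-(\gamma)$ to $R_+(\gamma)$. Its \defn{exterior} is $M\cap N$, with sutures $\gamma$ and one meridian on each tube. We say that $(M,\gamma)$ is \defn{$\beta$-taut} if its exterior is taut. This agrees with Scharlemann's definition \cite[Lemma 2.3]{S2}.

Here is the part of his theory that we need. See \cite[Theorem 4.19]{S1} and \cite[Theorem 2.5 and Corollary 2.7]{S2}, or the summary in \cite[Section 3.1]{T3}.

\begin{theorem}[Scharlemann]\label{hierarchy}
Suppose that $(M,\gamma)$ is connected, adapted and $\beta$-taut, with $\gamma\neq\nil$. There is a sequence of decompositions
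\[
(M,\gamma)=(M_0,\gamma_0)\xrightarrow{G_1}(M_1,\gamma_1)\xrightarrow{G_2}\cdots\xrightarrow{G_n}(M_n,\gamma_n)
\]
with the following properties:
\begin{enumerate}
\item Each $(M_i,\gamma_i)$ is adapted and $\beta$-taut.
\item No closed component of $G_i$ separates. A curve of $\bd G_i$ lying in $R(\gamma_{i-1})$ is parallel to a suture or bounds no disc in $R(\gamma_{i-1})\setminus\beta$.
\item $\bd M_n$ is a union of spheres.
\item If $(M_n,\gamma_n)$ is taut, then $(M,\gamma)$ is taut.
\end{enumerate}
\end{theorem}

The \defn{index} of a properly embedded surface $P\subset(Y,\gamma)$ with boundary transverse to $\gamma$ is
\[
I(P)=|\bd P\cap\gamma|-2\chi(P).
\]
A connected surface has negative index only if it is a sphere or a disc disjoint from $\gamma$.

\begin{definition}
Suppose that $Y\subset N$. A properly embedded surface $P\subset(Y,\gamma)$ is \defn{blocking} if no component has negative index and every lasso in the interior of $Y$ that is transverse to $P$ meets $P$ at least $\mu$ times.
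\end{definition}

The next lemma is a version of \cite[Lemmas 7.5 and 7.6]{S1}.

\begin{lemma}\label{descend}
Suppose that $Y\subset N$ and that $(Y,\gamma)\xrightarrow{G}(Y',\gamma')$ is a decomposition with both sutured manifolds taut. Assume that each curve of $\bd G$ lying in $R(\gamma)$ is parallel to a suture or bounds no disc in $R(\gamma)$. If $Y$ contains a blocking surface $P$, then $Y'$ contains a blocking surface of index at most $I(P)$.
\end{lemma}

\begin{proof}
Since $\mu\geq1$, no lasso lies in a ball. We may therefore ignore the components of $Y$ that are balls. In the others, tautness implies that no suture bounds a disc in $R_\pm(\gamma)$. Thus no curve of $\bd G$ bounds a disc in $R(\gamma)$.

The condition on lassos is preserved by isotopy of $P$. It is also preserved by surgery on $P$ along a disc, or along a half-disc meeting $\bd Y$ in an arc of $R(\gamma)$. Indeed, such a surgery is undone by adding a thin tube or tunnel along an arc, and a generic lasso misses that arc.

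After a surgery, a component of negative index cuts off a ball from $Y$. We discard it, together with everything inside that ball. This also preserves the condition on lassos, as a lasso can be pushed out of the ball. A disc surgery lowers the index by $4$ and creates components of index at least $-4$. A half-disc surgery lowers it by $2$ and creates components of index at least $-2$. So surgery followed by discarding gives a blocking surface and does not increase the index.

Among blocking surfaces of index at most the given one, choose $P$ to minimize first $|\bd P\cap\bd G|$ and then the number of circles of $P\cap G$. Let $P'=P\cap Y'$. Each arc of $P\cap G$ raises the Euler characteristic by one, and each of its two ends creates one crossing with $\gamma'$. Hence $I(P')=I(P)$. The condition on lassos holds for $P'$, so it remains to exclude a disc component $q$ of $P'$ disjoint from $\gamma'$.

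Say $\bd q\subset R_+(\gamma')$. By tautness, $\bd q$ bounds a disc $E\subset R_+(\gamma')$. The 1-manifold $\bd G_+$ divides $E$ into regions lying in $G_+$ or in $R_+(\gamma)$. It has no circles in $E$. An innermost one would bound a disc in $R_+(\gamma)$ or in $G$, and hence in $R_+(\gamma)$ by incompressibility.

If $\bd G_+$ misses $E$, then either $q$ is a component of $P$ of negative index, which is impossible, or a circle of $P\cap G$ bounds a disc in $G$. In the latter case, surgery on an innermost such circle contradicts the choice of $P$. Otherwise, take an outermost half-disc of $E$. If it lies in $R_+(\gamma)$, an isotopy reduces $|\bd P\cap\bd G|$. If it lies in $G_+$, surgery along an outermost half-disc of $G$ inside it does the same.
\end{proof}

The following argument goes back to \cite{G3} and \cite[Section 9]{S1}. See also \cite{Lackenby} and \cite[Theorem 3.4]{T3}.

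\begin{lemma}\label{ball}
Suppose that $(M,\gamma)$ is an adapted, $\beta$-taut ball with $|\gamma|\geq 2$. Then every blocking surface $P$ in its exterior has $I(P)\geq2\mu$.
\end{lemma}

\begin{proof}
Without changing the index, we may assume that $\bd P$ meets the side of each tube in spanning arcs. For a component $q$ of $P$, let $n(q)$ be the number of these arcs in $\bd q$, and let $\nu(q)=|\bd q\cap\gamma|$. Then $I(q)=n(q)+\nu(q)-2\chi(q)$.

Suppose that $q$ is a disc with $n(q)=\nu(q)=1$. Remove from $M$ a neighborhood of $q$ and of the tube that it meets. The result is an adapted ball with the same number of sutures and one fewer tube. Its exterior is obtained by decomposing along the product disc $q$, so it is $\beta$-taut \cite[Lemmas 4.2 and 4.3]{S1}. The surface $P\setminus q$ is blocking there and has the same index. We may therefore assume that there is no such disc.

The sphere $\bd M$ has two disc regions $D_1,D_2$ of $R(\gamma)$ bounded by different sutures. Each contains the end of a tube. Otherwise, by $\beta$-tautness, the adjacent region would also be a disc, and we would have $|\gamma|=1$. Say that an arc of $\bd P\cap D_i$ \defn{escapes} if it joins the end of a tube to $\bd D_i$.

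Cut $D_i$ along the arcs of $\bd P\cap D_i$ with both ends on $\bd D_i$, and take a piece containing the end of a tube. A curve parallel to the boundary of this piece meets $\bd P$ only in escaping arcs, and meets each at most once. Pushed into $M$, it is a lasso, because $(M,\gamma)$ is adapted. Thus each of $D_1,D_2$ contains at least $\mu$ escaping arcs.

Let $e(q)$ be the number of escaping arcs in $\bd q$. Then $e(q)\leq 2n(q)$. Since $\bd D_1\neq\bd D_2$, also $e(q)\leq\nu(q)$. We check that $I(q)\geq e(q)$. If $q$ is not a disc or if $n(q)\geq 2$, then $I(q)\geq\nu(q)$. If $n(q)=0$, then $e(q)=0$. If $q$ is a disc with $n(q)=1$, then $\nu(q)$ is odd and hence at least $3$, so $I(q)\geq 2\geq e(q)$. Summing over $q$ gives $I(P)\geq 2\mu$.
\end{proof}

\begin{theorem}\label{index}
Suppose that $(M,\gamma)$ is adapted and $\beta$-taut but not taut, that $\bd M$ is connected, and that $\gamma\neq\nil$. Then every blocking surface $P$ in its exterior has $I(P)\geq2\mu$.
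\end{theorem}

\begin{proof}
Take the sequence given by Theorem \ref{hierarchy}. Since $M\subset S^3$, no $G_i$ has a closed component. By induction, $S^3\setminus M_i$ is connected for all $i$. Each component of $M_n$ therefore has connected boundary, and so is a ball.

Some component of $M_n$ is not taut. A ball with one suture is taut, and an adapted ball with no sutures equals its own exterior. So some component has at least two sutures. Applying Lemma \ref{descend} to the successive exteriors gives a blocking surface of index at most $I(P)$ in the exterior of that component. Now apply Lemma \ref{ball}.
\end{proof}

\section{Spanning Surfaces}\label{sec span}

\begin{definition}
A \defn{spanning surface} for $b$ is a connected, oriented, properly embedded surface $S\subset N$ whose boundary consists of an \defn{outer curve} $\lambda$, disjoint from $A$ and essential in $\bd W$, and $w\geq 0$ \defn{inner curves}, which are cores of $A$, all oriented in the same direction.
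\end{definition}

Spanning surfaces exist: puncture a meridian disc of $W$ along $\beta$, and tube together adjacent punctures of opposite sign. Capping off the inner curves of $S$ gives a surface $\widehat S\subset W$, so $\lambda$ is a meridian of $W$. Since $F$ is incompressible, $\chi(S)\leq 0$, and $w\geq 1$ if $S$ is planar. In this section we prove:

\begin{proposition}\label{position}
The curve $x$ meets $b$ coherently. Moreover, there is a spanning surface $S$ for $b$ such that one of the following holds:
\begin{enumerate}
\item the outer curve of $S$ is disjoint from $x$; or
\item $S$ is planar and $x$ meets $\bd S$ coherently.
\end{enumerate}
\end{proposition}

\subsection{Choosing sutures after cutting}
Let $S$ be a spanning surface with outer curve $\lambda$ and $w$ inner curves. The normal to $S$ gives transverse orientations to $\lambda$ and, if $w\geq 1$, to $b$. If $w=0$, we are free to give $b$ either transverse orientation. Orient $\beta$ in the direction of the normal to $b$.

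Let $\Sigma$ be the four-holed sphere obtained by removing $A$ and $\nbhd(\lambda)$ from $F$. Call its boundary circles $\lambda_\pm$ and $b_\pm$, where the normal points out of $\Sigma$ along $\lambda_+$ and $b_+$. Thus $\beta$ begins at the disc bounded by $b_+$ and ends at the disc bounded by $b_-$. A curve $\tau\subset\Sigma$ is
\begin{itemize}
\item \defn{ascending} if it separates $\lambda_+\cup b_-$ from $\lambda_-\cup b_+$;
\item \defn{descending} if it separates $\lambda_+\cup b_+$ from $\lambda_-\cup b_-$.
\end{itemize}
In both cases $(\lambda,b,\tau)$ is a $\theta$-system. When $w=0$, we orient $b$ so that the curve $\tau$ under discussion is ascending. Put
\[
f_\tau(z)=|z\cap\lambda|+|z\cap b|-|z\cap\tau|.
\]

Let $M$ be the result of cutting $W$ along $\widehat S$, and let $Y=M\cap N$. The curve $\tau$ divides $\bd M$ into two surfaces $R_\pm(\tau)$, each the union of $\widehat S_\pm$ and a collar. The surface $\widehat S$ cuts $\beta$ into $w+1$ arcs. We define sutures $\gamma$ on $Y$ as follows.
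\begin{itemize}
\item If $\tau$ is ascending, every arc runs from $R_-(\tau)$ to $R_+(\tau)$. So $(M,\tau)$ is adapted, and we let $(Y,\gamma)$ be its exterior. The sutures are $\tau$ and $w+1$ copies of $b$.
\item If $\tau$ is descending, the first arc has both ends in $R_+(\tau)$ and the last has both ends in $R_-(\tau)$. We let $\gamma$ consist of $\tau$ and the meridians of the other arcs. The sutures are $\tau$ and $w-1$ copies of $b$.
\end{itemize}
In both cases $R_-(\gamma)$ and $R_+(\gamma)$, pushed into $N$, are spanning surfaces with boundary $\gamma$ and Euler characteristic $\chi(S)-1$. Denote the second by $S_\tau$. It has the same genus as $S$ if $\tau$ is ascending, and genus one greater if $\tau$ is descending.

\begin{proposition}\label{inequality}
Suppose that $\tau$ is descending, or that $\tau$ is ascending and $S$ is not planar. Assume that $S_\tau$ has the largest Euler characteristic among spanning surfaces with boundary $\bd S_\tau$. Then
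\[
f_\tau(\bd Q)\leq-2\chi(Q).
\]
Consequently, $f_\tau(x)\leq 0$.
\end{proposition}

\begin{proof}
Isotope $Q$, relative to its boundary, so that no circle of $Q\cap S$ bounds a disc in $S$. Let $P=Q\cap Y$.

\medskip
\textbf{Claim 1:} $(Y,\gamma)$ is taut.

A sphere in $Y$ bounds a ball in $N$. The ball misses $S$, because $S$ is connected and meets $F$. Thus $Y$ is irreducible.

Let $G\subset Y$ be an oriented surface with oriented boundary $\gamma$. Since $b$ has infinite order in $H_1(N)$, all of $\gamma$ lies on one component of $G$. That component is a spanning surface, so its Euler characteristic is at most $\chi(R_\pm(\gamma))$. Hence $R_\pm(\gamma)$ minimize Thurston norm. They are incompressible, since a compression would raise the Euler characteristic of the component containing $\gamma$. \qed(Claim 1)

\medskip
\textbf{Claim 2:} $P$ is blocking.

The condition on lassos is Lemma \ref{lasso}. Suppose that $q$ is a disc component of $P$ with boundary in $R_+(\gamma)$, say. By Claim 1, $\bd q$ bounds a disc $E\subset R_+(\gamma)$. No curve of $\bd S$ or of $\bd Q$ is null-homotopic in $N$, and no circle of $Q\cap S$ bounds a disc in $S$. It follows that $\bd S_+$ meets $E$ in a nonempty collection of arcs.

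Take an outermost half-disc of $E$. If it lies in $F$, then $\bd Q$ and $\bd S$ do not meet minimally. If it lies in $S_+$, then some arc of $Q\cap S$ is inessential in $S$, and an outermost such arc contradicts Lemma \ref{no half disc}. \qed(Claim 2)

\medskip
The intersection $Q\cap S$ has $(|\bd Q\cap\lambda|+w\mu)/2$ arcs. If $\gamma$ contains $k$ copies of $b$, then
\begin{align*}
I(P)&=|\bd Q\cap\tau|+k\mu-2\chi(Q)-|\bd Q\cap\lambda|-w\mu\\
&=-2\chi(Q)-f_\tau(\bd Q)+(k-w+1)\mu .
\end{align*}
If $\tau$ is descending, then $k=w-1$, and the inequality follows from $I(P)\geq 0$.

If $\tau$ is ascending, then $k=w+1$. The surface $\widehat S$ has positive genus, so it compresses in the solid torus $W$. Hence $(M,\tau)$ is not taut. It is $\beta$-taut by Claim 1. Theorem \ref{index} gives $I(P)\geq 2\mu$, and the inequality follows again.

The last assertion now follows from Lemma \ref{count}(2).
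\end{proof}

\subsection{Positioning the curve $x$}
Each arc $\eta$ of $x\cap\Sigma$ is essential in $\Sigma$. It is disjoint from a unique essential, nonperipheral curve $\tau(\eta)\subset\Sigma$. If $\eta$ joins two different circles, then $\tau(\eta)$ separates those two from the others.

If $\eta$ has both ends on one circle $u$, we call it a \defn{loop at $u$}. It cuts off an annulus containing exactly one other circle $v$, and $\tau(\eta)$ separates $u\cup v$ from the others. Every arc of $x\cap\Sigma$ with one end on $v$ then has its other end on $u$, so $x$ meets $u$ more often than $v$. In particular, $\{u,v\}$ is neither $\{\lambda_-,\lambda_+\}$ nor $\{b_-,b_+\}$.

Call $\eta$ \defn{ascending} or \defn{descending} if $\tau(\eta)$ is. For such an arc, $f_{\tau(\eta)}(x)>0$ by Lemma \ref{count}(1). Every other arc joins $\lambda_-$ to $\lambda_+$ or joins $b_-$ to $b_+$.

\begin{proof}[Proof of Proposition \ref{position}]
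There are two cases.

\medskip
\textbf{Case 1:} No spanning surface for $b$ is planar.

Choose $S$ to have the largest Euler characteristic among all spanning surfaces. Suppose that $x\cap\Sigma$ has an ascending or descending arc $\eta$, and let $\tau=\tau(\eta)$. A spanning surface with boundary $\bd S_\tau$ has Euler characteristic at most $\chi(S)$, and of the same parity as $\chi(S_\tau)=\chi(S)-1$. So its Euler characteristic is at most $\chi(S_\tau)$. Proposition \ref{inequality} then contradicts $f_\tau(x)>0$.

Thus every arc joins $\lambda_-$ to $\lambda_+$ or $b_-$ to $b_+$. Since $x$ is connected and meets $b$, all arcs are of the second kind. Hence $x$ meets $b$ coherently and Conclusion (1) holds.

\medskip
\textbf{Case 2:} Some spanning surface for $b$ is planar.

Among planar spanning surfaces, choose $S$ to minimize $|x\cap\bd S|=|x\cap\lambda|+w|x\cap b|$. Recall that $w\geq1$. Let $\eta$ be an arc of $x\cap\Sigma$ and let $\tau=\tau(\eta)$. We exclude three possibilities.

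Suppose that $\eta$ is descending. Then
\[
|x\cap\bd S_\tau|=|x\cap\bd S|-f_\tau(x)<|x\cap\bd S|.
\]
So no planar spanning surface has boundary $\bd S_\tau$. Since $S_\tau$ has genus one, Proposition \ref{inequality} applies. This contradicts $f_\tau(x)>0$.

Suppose that $\eta$ is an ascending loop at $\lambda_+$; the case of $\lambda_-$ is the same. It cuts off an annulus containing $b_-$. The $|x\cap b|$ arcs that end on $b_-$ all miss $\tau$, as does $\eta$. By Lemma \ref{count}(1), $f_\tau(x)\geq 2|x\cap b|+2$. The surface $S_\tau$ is planar, and
\[
|x\cap\bd S_\tau|=|x\cap\bd S|+2|x\cap b|-f_\tau(x)<|x\cap\bd S|.
\]
This contradicts the choice of $S$.

Suppose that $\eta$ is an ascending loop at $b_-$ or $b_+$. The curves $\lambda$ and $\tau$ are meridians of $W$. They divide $\bd W$ into two annuli, each containing one end of $\beta$. Thus they make $W$ an adapted sutured manifold which is not taut. Its exterior $(N,\lambda\cup\tau\cup b)$ is taut: the two pairs of pants are incompressible, and a surface with three boundary curves and no disc components has positive Thurston norm. By Lemma \ref{lasso} and Theorem \ref{index}, $I(Q)\geq2\mu$. That is,
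\[
-2\chi(Q)\geq|\bd Q\cap b|-|\bd Q\cap\lambda|-|\bd Q\cap\tau|.
\]
But $\eta$ lies in one of the pairs of pants and has both ends on $b$. This contradicts Lemma \ref{count}, applied with $t=b$.

Every remaining arc joins one of $\lambda_-,b_-$ to one of $\lambda_+,b_+$. Hence $x$ meets $\bd S$, and in particular $b$, coherently. This is Conclusion (2).
\end{proof}

\section{Comparing Two Unknotting Curves}\label{sec compare}

We use two theorems on Dehn surgery.

\begin{theorem}[{Gabai \cite[Theorem 1.1]{Gsolid}}]\label{Gabai}
Suppose that $K$ is a knot in a solid torus and does not lie in a ball. The result of a nontrivial surgery on $K$ satisfies one of the following:
\begin{enumerate}
\item it is a solid torus, and $K$ is a 0- or 1-bridge braid;
\item it has a closed connected summand with finite, nontrivial first homology; or
\item it is irreducible and has incompressible boundary.
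\end{enumerate}
\end{theorem}

\begin{theorem}[Gordon--Luecke \cite{GLred}]\label{GL reducible}
Suppose that an irreducible 3-manifold with torus boundary has two reducible Dehn fillings. Then the filling slopes intersect at most once.
\end{theorem}

The next lemma treats the case where Conclusion (2) of Proposition \ref{position} holds for both curves. The way in which the bridge is found follows Gabai's argument in \cite{Gsolid}.

\begin{lemma}\label{two planar}
Suppose that $a$ and $b$ are unknotting curves with $|a\cap b|\geq 2$. Assume that they have planar spanning surfaces $S_a$ and $S_b$ such that $a$ meets $\bd S_b$ coherently and $b$ meets $\bd S_a$ coherently. Then $K_\epsilon\subset N[b]$ is a 0- or 1-bridge braid for some arc $\epsilon$ of $a\setminus b$.
\end{lemma}

\begin{proof}
Choose $S_b$ to have the fewest inner curves among all such surfaces. Let $\lambda_a$ and $\lambda_b$ be the outer curves. Both surfaces are incompressible, since a compression would split off a surface bounded by a nonzero multiple of $a$ or of $b$. We may therefore assume that no circle of $S_a\cap S_b$ bounds a disc in $S_a$.

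Both surfaces have inner curves. By hypothesis, all points of $\bd S_a\cap\bd S_b$ outside $\lambda_a\cap\lambda_b$ have the same sign, which we call positive. Each arc of $S_a\cap S_b$ has one positive end and one negative end. Its negative end lies in $\lambda_a\cap\lambda_b$.

\medskip
\textbf{Claim:} No arc of $S_a\cap S_b$ with both ends on $\lambda_a$ is inessential in $S_a$.

Otherwise an outermost such arc cuts off a half-disc meeting $F$ in an arc $\delta\subset\lambda_a$. Surger $S_b$ along this half-disc. Since $\delta$ misses $a$, the curve $a$ meets the boundary of the new surface coherently.

At least one end of $\delta$ is on $\lambda_b$. If the other is on an inner curve, the new surface is a planar spanning surface with fewer inner curves, a contradiction. If both are on $\lambda_b$, the new surface has two components. The two curves that replace $\lambda_b$ are disjoint, and their sum is homologous to $\lambda_b$ in $\bd W$. So exactly one of them is essential in $\bd W$. The component containing it is a planar spanning surface, and it must contain all the inner curves. The other component is then a disc. Its boundary is inessential in $F$, so $\lambda_a$ and $\lambda_b$ do not meet minimally. \qed(Claim)

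\medskip
Regard the inner curves of $S_a$ as vertices in the disc $\widehat S_a$. Every arc of $S_a\cap S_b$ that leaves a vertex ends on $\lambda_a$. The arcs at a given vertex divide $\widehat S_a$ into sectors. Fix a generic point of $\lambda_a$. For each vertex, take the union of the sectors that do not contain this point, and choose a vertex $a_0$ for which the union $E$ is innermost.

Then $E$ contains no vertex. By the Claim, the interiors of its sectors miss $S_b$. Thus $E\subset S_a$ is a rectangle. One side is all of $a_0$ except one arc between consecutive points of $a_0\cap\bd S_b$. The opposite side is an arc of $\lambda_a$ which meets $\bd S_b$ only in negative points. That side therefore misses the inner curves of $S_b$, lies in $\bd W$, and crosses $\lambda_b$ always in the same direction.

Fix an inner curve $b_0$ of $S_b$. It cuts $a_0$ into $|a\cap b|\geq 2$ arcs, so one of them lies in $\bd E$. Call it $\epsilon$; we identify it with the corresponding arc of $a\setminus b$. Let $E'\subset E$ be the union of the sectors along $\epsilon$. Its boundary consists of $\epsilon$, two arcs $g,g'$ of $S_a\cap S_b$, and an arc $\omega\subset\lambda_a$.

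Join the ends of $\epsilon$ by an arc $h\subset b_0$. The curve $\epsilon\cup h$ is isotopic in $W$ to $K_\epsilon$, and it meets $E'$ only in $\epsilon$. Pushing $\epsilon$ across $E'$, we see that $K_\epsilon$ is isotopic to
\[
\omega\cup(g\cup h\cup g').
\]
The arc $g\cup h\cup g'$ is properly embedded in the meridian disc $\widehat S_b$. The arc $\omega\subset\bd W$ crosses $\bd\widehat S_b$ always in the same direction, so it is transverse to the meridian discs of a product structure that includes $\widehat S_b$. Hence $K_\epsilon$ is a 0- or 1-bridge braid.
\end{proof}

\begin{proof}[Proof of Theorem \ref{compare}]
We consider three cases.

\medskip
\textbf{Case 1:} $a\cup b$ lies in a once-punctured torus.

Then $a$ and $b$ meet coherently. For any arc $\epsilon$ of $a\setminus b$, the punctured torus is bounded by $c_\epsilon$. The solid torus $N[a]$ is obtained by nontrivial surgery on $K_\epsilon\subset W$. By Theorem \ref{Gabai}, either Conclusion (1) holds or $K_\epsilon$ lies in a ball.

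In the latter case, let $\lambda$ be a meridian of $W$ in the other punctured torus bounded by $c_\epsilon$. It bounds a disc in $N[c_\epsilon]$, so it is null-homologous in $N$. The filling $N[\lambda]$ of $N[c_\epsilon]$ contains a nonseparating sphere. This is Conclusion (2).

\medskip
From now on, assume that Case 1 does not hold. Then $|a\cap b|\geq2$. The curve $x$ of Lemma \ref{Q exists} meets $b$, since a separating curve disjoint from $a\cup b$ would put us in Case 1. By Proposition \ref{position}, $x$ meets $b$ coherently. So $x$ is nonseparating, and $x=a$. This proves the statement about signs.

Proposition \ref{position} also gives a spanning surface $S_b$ for $b$, with outer curve $\lambda_b$ and $w_b$ inner curves. Exchanging $a$ and $b$, we obtain $S_a$, $\lambda_a$ and $w_a$.

\medskip
\textbf{Case 2:} $\lambda_a$ meets $b$ and $\lambda_b$ meets $a$.

Both surfaces satisfy Conclusion (2) of Proposition \ref{position}. Lemma \ref{two planar} gives Conclusion (1).

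\medskip
\textbf{Case 3:} $\lambda_a$ is disjoint from $b$, or $\lambda_b$ is disjoint from $a$.

We prove Conclusion (2). It is symmetric in $a$ and $b$, so we may assume that $\lambda=\lambda_a$ is disjoint from $a\cup b$. Cut $F$ along $\lambda\cup b$ to get a four-holed sphere. The arcs of $a$ all join the two copies of $b$. They are not all parallel, since we are not in Case 1. Two nonparallel arcs $\epsilon_1,\epsilon_2$ separate the two copies of $\lambda$. Thus $F\setminus(b\cup\epsilon_1\cup\epsilon_2)$ is an annulus with core $\lambda$.

We show that $\lambda$ is null-homologous in $N$. For $z\in H_1(F)$, let $y(z)$ be its algebraic intersection number with $\bd S_b$. Then $y(b)=0$ and $y(\bd S_a)=0$.

If $\lambda_b$ is disjoint from $a$, then it is parallel to $\lambda$, and $0=|y(\bd S_a)|=w_aw_b|a\cap b|$. So one of $S_a,S_b$ is bounded by $\lambda$ alone.

Otherwise $S_b$ is planar, $w_b\geq 1$, and we can orient $a$ to cross $\bd S_b$ always positively. For each arc $\epsilon$ of $a\setminus b$, close $\epsilon$ up across $A$ to form an oriented curve $k_\epsilon$. Then $y(k_\epsilon)\geq 1$. Modulo $[b]$, we have $[a]=\sum_\epsilon[k_\epsilon]$ and $[\lambda]=\pm([k_{\epsilon_1}]-[k_{\epsilon_2}])$. Since $y(\bd S_a)=0$,
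\[
w_a\,y(a)=|y(\lambda)|=|y(k_{\epsilon_1})-y(k_{\epsilon_2})|<y(k_{\epsilon_1})+y(k_{\epsilon_2})\leq y(a).
\]
Hence $w_a=0$, and $\lambda=\bd S_a$.

It follows that $\lambda$ is a meridian of both $N[a]$ and $N[b]$. So the Dehn fillings of $N[\lambda]$ along $a$ and along $b$ are both $S^1\times S^2$. As $a$ and $b$ meet coherently, these slopes intersect $|a\cap b|\geq 2$ times. By Theorem \ref{GL reducible}, $N[\lambda]$ is reducible.
\end{proof}

\section{Uniqueness of Brunnian Exteriors}\label{sec unique}

Let $\Gamma$ be a Brunnian $\theta$-curve and let $N=X(\Gamma)$. Then $N$ is irreducible because $\Gamma$ is connected. It is $\bd$-irreducible by a theorem of Ozawa and Tsutsumi \cite{OT}. Let $b_i$ be the meridian of $e_i$. The curves $b_1,b_2,b_3$ are unknotting curves and form a $\theta$-system.

Suppose that $c\subset F$ is an essential separating curve disjoint from $b_1\cup b_3$. It bounds a disc which cuts $\nbhd(\Gamma)$ into two solid tori, with meridians $b_1$ and $b_3$. Their cores form a link $L_c$ with exterior $N[c]$; it is obtained by unzipping the edge $e_2$. Both components of $L_c$ are unknots, since their exteriors are $N[b_3]$ and $N[b_1]$.

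\begin{lemma}\label{unzip}
The link $L_c$ is neither the unlink nor a $(2,\pm2m)$-torus link with $m\geq 1$.
\end{lemma}

\begin{proof}
Let $B\subset S^3$ be the ball complementary to a regular neighborhood of $e_2$. The pair $(B,B\cap\Gamma)$ is a 2-string tangle with exterior $N$. Closing it with the rational tangles determined by $b_2$ and by $c$ gives the unknot $K_{13}$ and the link $L_c$, respectively. By the Montesinos trick \cite{Montesinos}, its double branched cover is the exterior of a strongly invertible knot in $S^3$, and some surgery on this knot gives the double branched cover of $L_c$.

If the lemma fails, that cover is $S^1\times S^2$ or $L(2m,1)$. No surgery on a nontrivial knot gives $S^1\times S^2$ \cite{G3}. Hirasawa and Shimokawa \cite{HS} proved that no surgery on a nontrivial strongly invertible knot gives $L(2m,1)$. Thus the double branched cover of the tangle is a solid torus, and so the tangle is rational \cite{Lickorish}. Then $N$ is a handlebody, contradicting its $\bd$-irreducibility.
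\end{proof}

\begin{proof}[Proof of Theorem \ref{three}]
Suppose that $a$ is an unknotting curve that is not isotopic to any $b_i$. Then $a$ meets $b_1\cup b_2\cup b_3$. By Theorem \ref{compare}, it meets each $b_i$ coherently. With suitable orientations, the three algebraic intersection numbers sum to zero. So after relabelling,
\[
|a\cap b_1|=|a\cap b_2|+|a\cap b_3|>0.
\]
By Lemma \ref{count}(1), every arc of $a$ in either pair of pants has exactly one end on $b_1$. Thus each arc of $a\setminus b_1$ crosses $b_2\cup b_3$ exactly once.

Apply Theorem \ref{compare} with $b=b_1$, so that $W=X(K_{23})$. If Conclusion (1) holds, let $\epsilon$ be the arc that it provides. If not, let $\epsilon$ be any arc of $a\setminus b_1$. We may assume that $\epsilon$ misses $b_3$. Then $c=c_\epsilon$ is disjoint from $b_1\cup b_3$, and $L_c=K_\epsilon\cup K_{23}$. In particular, $K_\epsilon$ is unknotted in $S^3$.

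\medskip
\textbf{Case 1:} $K_\epsilon$ is a 0- or 1-bridge braid in $W$.

Then $K_\epsilon$ is a closed $m$-braid with axis $K_{23}$. If $m=1$, then $L_c$ is the Hopf link, contradicting Lemma \ref{unzip}. So $m\geq 2$, and the braid has the form \eqref{normal form}. By Bennequin's inequality \cite{Bennequin}, an $m$-braid with unknotted closure has exponent sum at most $m-1$ in absolute value. Thus
\[
|r+t(m-1)|\leq m-1 .
\]
Hence $t\in\{-1,0\}$, or else $t=1$ and $r=0$.

If $t=0$, the braid omits $\sigma_{m-1}$, and its closure is not a knot. If $t=-1$, the braid equals $\sigma_{r+1}^{-1}\cdots\sigma_{m-1}^{-1}$, whose closure is a knot only when $r=0$. So the braid is $(\sigma_{m-1}\cdots\sigma_1)^{\pm1}$. Its closure and its axis form a $(2,\pm2m)$-torus link. This contradicts Lemma \ref{unzip}.

\medskip
\textbf{Case 2:} There is a curve $\lambda$ as in Conclusion (2) of Theorem \ref{compare}.

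The curve $\lambda$ misses $b_1\cup\epsilon$, so it lies on the same side of $c$ as $b_3$. Thus $N[\lambda]$ is obtained from the solid torus $N[b_3]=X(K_\epsilon)$ by surgery on $K_{23}$. It is reducible, so the surgery is nontrivial. Its first homology is $H_1(N)=\Z^2$, which is torsion-free. By Theorem \ref{Gabai}, $K_{23}$ lies in a ball in $X(K_\epsilon)$. So $L_c$ is split, and is therefore the unlink. This again contradicts Lemma \ref{unzip}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
A homeomorphism $X(\Gamma_1)\to X(\Gamma_2)$ takes unknotting curves to unknotting curves. By Theorem \ref{three}, it takes the three meridians of $\Gamma_1$ to the three meridians of $\Gamma_2$, up to isotopy. Extend it over a collar of the boundary so that it does so exactly.

Next extend it over the three meridian discs, matching the points where they meet the graphs. What remains of each handlebody is a pair of balls, each meeting the graph in the cone on three points of its boundary. Coning completes the extension and takes $\Gamma_1$ to $\Gamma_2$.

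Finally, $S^3\setminus\Gamma_i$ is homeomorphic to the interior of $X(\Gamma_i)$, and compact 3-manifolds with homeomorphic interiors are homeomorphic \cite{Edwards}. This gives the last statement.
\end{proof}

\end{document}
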